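\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pl}[1]{\mathrm{P}_{\!#1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SV}{\mathrm{StackVal}}
\newcommand{\lock}{\mathsf{lock}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xhdr}[1]{\noindent\textbf{#1}}

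\title{Can Rational Players Learn Efficiently?\\ Equilibria Between Learning Algorithms Are PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players repeatedly play a matrix game drawn from a known prior, and neither sees the other's payoffs. Can they run efficient learning algorithms that are best responses to each other? They can if one of them knows the game. We show that two uninformed players in general cannot, unless $\BPP=\PSPACE$. With payoffs in $[0,1]$, this holds for $\eps$-equilibria for every $\eps<1/2$, even if the prior is an explicit list of games and the horizon is an arbitrarily large polynomial. The result is tight in two ways when realized actions are observed. Taking turns achieves every $\eps>1/2$, and polynomial space suffices for every $\eps>0$. We also show that it is $\PSPACE$-hard to tell which player benefits from the interaction, even when one of them nearly attains her Stackelberg value in every equilibrium and the other earns nearly nothing. The proof turns a probabilistically checkable debate into a race to learn the game, whose winner can stop the loser from ever learning.
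\end{abstract}

\section{Introduction}

Agents in markets, auctions and security domains often have to act before they know their own payoffs or those of their opponents. They delegate their play to learning algorithms. If both sides are rational, each algorithm should be a best response to the other. Ananthakrishnan, Haghtalab, Podimata and Yang~\cite{AHPY} formalize this requirement as a pure Nash equilibrium (PNE) of a \emph{meta-game} whose actions are algorithms. When one player knows the game, they exhibit a PNE made of two polynomial-time algorithms: the informed player essentially repeats her Stackelberg strategy, and the other minimizes swap regret. When neither knows the game, they observe that the informational advantage can change hands during play. They ask which structure governs this shift, and what happens when the players are computationally bounded.

There are good reasons to expect a long horizon to make the problem easy. The stage game never changes, and trying every action profile takes a vanishing fraction of the time. For two players who know the game, repetition turns equilibrium computation into a polynomial-time problem~\cite{LS}. Efficient learning equilibria also exist if the game is unknown but both payoffs are public~\cite{BT}. In an unknown zero-sum game, any two no-regret algorithms will do.

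We therefore ask: \emph{can two players who must both learn the game do so with efficient algorithms that are in equilibrium?} We find that they cannot, even in a very weak approximate sense, unless $\BPP=\PSPACE$.

\xhdr{Our Model and Contributions.}
We use the model of~\cite{AHPY}. A game $G\sim\cD$ is drawn once and repeated for $T$ rounds. Player $\pl{i}$ receives a signal of precision $p_i$ about $G$ and observes her own payoffs. The prior is given as an explicit list of payoff matrices, so no difficulty is hidden in its description.

\begin{itemize}
\item In Section~\ref{sec:hard}, we show that the learning phase can decide any question in $\PSPACE$. From an instance we build a prior in which one player can secure almost her Stackelberg value against every opposing algorithm, and the answer to the instance determines which player that is (Theorem~\ref{thm:embed}). Hence no efficiently checkable condition identifies the player who gains the advantage, unless $\mathsf{P}=\PSPACE$. It follows that producing \emph{any} pair of efficient algorithms in $\eps$-equilibrium is $\PSPACE$-hard whenever $\eps<(1-p_1-p_2)/2$ (Theorem~\ref{thm:main}). The task remains $\NP$-hard if deviations must be efficient too.

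\item In Section~\ref{sec:upper}, we give matching algorithms for the setting where realized actions are observed. For uninformed players this yields a sharp threshold. Efficient $\eps$-equilibria always exist for $\eps>1/2$. For $0<\eps<1/2$, they can be found for all priors if and only if $\BPP=\PSPACE$ (Corollary~\ref{cor:threshold}).
\end{itemize}

\paragraph{Why a short learning phase matters.}
A single learner can explore in any order, because whatever she misses now she can learn later. This fails against a strategic opponent. Suppose each player has many actions, exactly one of which is secretly correct. A player earns $1$ if her action is correct and her opponent's is not, and earns $0$ otherwise. Whoever first finds her correct action can repeat it forever. The opponent then earns $0$ whatever he tries, so he never discovers how to retaliate. The first few rounds thus determine the long-run payoffs, and the threats behind the folk theorem are unavailable to the loser. Our reduction places a hard game inside those rounds.

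\subsection{Related Works}

\xhdr{Computing equilibria of repeated games.}
Littman and Stone~\cite{LS} give a polynomial-time algorithm for two players with complete information. Borgs et al.~\cite{Borgs} prove $\mathsf{PPAD}$-hardness for three players at inverse-polynomial accuracy. Halpern, Pass and Seeman~\cite{HPS} use cryptography to avoid this barrier when deviations are efficient. Hardness is also known for one-shot Bayesian games~\cite{Rub} and for independent learning in Markov games~\cite{FGK}. The classical $\PSPACE$-hardness of partially observed control~\cite{PT} uses an environment whose state changes over time. Here the environment is one fixed matrix game. We know of no earlier hardness result for finding an arbitrary approximate equilibrium in this setting with two patient players.

\xhdr{Learning algorithms as strategies.}
Brafman and Tennenholtz~\cite{BT} introduced efficient learning equilibria. Their notion requires equilibrium separately in each possible game, and they show that it may fail to exist when payoffs are private. With a prior and a known horizon, existence is no longer an obstacle, and we show that computation takes its place. Another line of work studies how to respond to a given learner~\cite{DSS} and proves $\NP$-hardness against standard no-regret algorithms~\cite{ADR,SV}. Those results leave open whether the players could choose other algorithms that are easy to answer. Our lower bound covers all pairs of efficient algorithms. Arunachaleswaran, Collina and Schneider~\cite{ACS} obtain positive results when a learner who knows her own payoffs can commit to an algorithm.

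\xhdr{Repeated games with incomplete information.}
The strategic use and concealment of information is the subject of Aumann and Maschler~\cite{AM}. Hart~\cite{Hart} characterizes equilibria with one informed player. Koren~\cite{Koren} shows that undiscounted equilibria need not exist when both players have private payoffs. We allow algorithms to depend on the horizon, which restores existence and only strengthens our lower bound.

\section{Model and Preliminaries}

\paragraph{Games and priors.}
A game $G$ has finite action sets $\cA_1,\cA_2$ and utilities $U_1,U_2:\cA_1\times\cA_2\to[0,1]$. An \emph{explicit prior} $\cD$ is a list of games on common action sets, together with their probabilities. All numbers are rational, and $|\cD|$ is the total bit length. We write $\pl{-i}$ for the opponent of $\pl{i}$. The value $\SV_i(G)$ is the most $\pl{i}$ can earn by committing to a mixed strategy when $\pl{-i}$ best responds and breaks ties in her favor. Its expectation under $\cD$ is $\SV_i(\cD)$.

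\paragraph{Signals and feedback.}
Nature draws $G\sim\cD$. Independently for each $i$, the private signal $s_i$ equals $G$ with probability $p_i$ and is otherwise a fresh draw from $\cD$. The precisions are fixed rationals known to both players. A player with $p_i=0$ is \emph{uninformed}. We consider three of the settings of~\cite{AHPY}.
\begin{itemize}
\item \emph{Realized actions, full information.} Players simultaneously choose actions, possibly at random. Each sees both actions and her own utility.
\item \emph{Realized actions, bandit feedback.} Each sees only her own action and utility.
\item \emph{Mixed strategies, full information.} Players simultaneously choose mixed strategies, possibly at random. Each sees both strategies and her own exact expected utility.
\end{itemize}

\paragraph{Equilibrium in the meta-game.}
An algorithm $\pi_i$ is a randomized rule that maps $\pl{i}$'s signal and past observations to her next choice. It may depend on $\cD$ and $T$. Let $\bar U_i^T(\pi_1,\pi_2)$ be her expected average utility over $T$ rounds, including the expectation over $G$.

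\begin{definition}[Equilibrium]
A pair $(\pi_1,\pi_2)$ is an \emph{$\eps$-equilibrium at horizon $T$} if
\[
\bar U_i^T(\pi_i',\pi_{-i})-\bar U_i^T(\pi_i,\pi_{-i})\le\eps
\]
for both $i$ and all algorithms $\pi_i'$. It is a \emph{PNE} if, for both $i$ and all $\pi_i'$, the left side has nonpositive limit superior as $T\to\infty$.
\end{definition}

With realized actions the $T$-round game is finite, so Nash's theorem provides an exact equilibrium for each $T$, and hence a PNE.

\begin{definition}[Efficient equilibrium]
An \emph{$\eps$-solver} is a randomized polynomial-time procedure that takes an explicit prior $\cD$ and a horizon $T$ in unary, and outputs two algorithms as randomized circuits. For some fixed polynomial $q$ and all $T\ge q(|\cD|)$, the output must be an $\eps$-equilibrium at horizon $T$ with probability at least $3/4$.
\end{definition}

For example, suppose two polynomial-time learning algorithms read $\cD$ and form a PNE in which gains from deviating are at most $\mathrm{poly}(|\cD|)/T^{c}$ for a constant $c>0$. They give an $\eps$-solver for every $\eps>0$.

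\section{Interactions between two players who must both learn}\label{sec:hard}

We state the results first and then outline the construction. The first theorem produces priors in which one player can take almost everything.

\begin{theorem}[The learning phase can decide any $\PSPACE$ question]\label{thm:embed}
Fix a language $\cL\in\PSPACE$ and a rational $\delta\in(0,1)$. From a string $x$ one can compute in polynomial time an explicit prior $\cD_x$ and an integer $T_0\le\mathrm{poly}(|x|)$ with the following properties. Let $w=1$ if $x\in\cL$, and $w=2$ otherwise.
\begin{enumerate}
\item[(a)] Every game $G$ in the support satisfies $U_1+U_2\le1+\delta$, has $\SV_i(G)\ge1-\delta$ for both $i$, and has no weakly dominated action.
\item[(b)] In each of the three settings, $\pl{w}$ has an algorithm $\pi_w^\star$, using neither her signal nor the horizon, such that
\[
\bar U_w^T(\pi_w^\star,\pi_{-w})\ \ge\ 1-p_{-w}-\delta
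\qquad\text{for all algorithms $\pi_{-w}$ and all $T\ge T_0$.}
\]
\end{enumerate}
\end{theorem}

The absence of weakly dominated actions is a standing assumption in~\cite{AHPY}. Since $\pl{w}$ can always deviate to $\pi_w^\star$, parts (a) and (b) pin down the payoffs of all equilibria when signals are weak.

\begin{corollary}[Who attains the benchmark]\label{cor:who}
If $p_1,p_2\le\delta$, then every PNE for $\cD_x$ satisfies
\[
\liminf_{T\to\infty}\bar U_w^T\ge \SV_w(\cD_x)-2\delta
\qquad\text{and}\qquad
\limsup_{T\to\infty}\bar U_{-w}^T\le3\delta .
\]
For small $\delta$, it is therefore $\PSPACE$-hard to decide whether a given player nearly attains her Stackelberg value in every PNE or earns nearly nothing in every PNE.
\end{corollary}

Our main theorem says that the players cannot avoid this difficulty by selecting a convenient equilibrium.

\begin{theorem}[No efficient equilibrium]\label{thm:main}
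Let $0\le\eps<(1-p_1-p_2)/2$.
\begin{enumerate}
\item[(a)] In each of the three settings, an $\eps$-solver implies $\BPP=\PSPACE$.
\item[(b)] There is a polynomial $s$ for which the following holds in both settings with realized actions. An $\eps$-solver that only has to withstand deviations computed by circuits of size $s(|\cD|+T)$ implies $\NP\subseteq\BPP$.
\end{enumerate}
\end{theorem}

\subsection{Proof overview and derivation of the main theorem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:embed}]
The full proof is in Appendix~\ref{app:embed}. We start from the debate characterization of $\PSPACE$~\cite{CFLS}. Two debaters alternately set Boolean variables. Either the first can satisfy all clauses of a formula, or the second can falsify a constant fraction of them.

The hidden state consists of a random \emph{token} and one secret \emph{key} per player. Each move of the debate becomes an action that gives certain tokens to each player. A player who is given the true token reads her key from her payoff. She then locks out her opponent, as in the example of the introduction. So the players compete to be the first to receive as many tokens as possible. There is one token per clause, and satisfying the clause gives it to $\pl{1}$.

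The difficulty is that a matrix game has no memory. A player can stall, skip a variable, or return to one and change its value. With mixed strategies she can do all of these in the same round. We deter stalling by paying the player who is further along in the debate. We deter the other abuses with extra tokens that act as bonds: skipping a variable, or setting it both ways when that could help, forfeits as many tokens as there are clauses containing it. Clauses have bounded width, so the bonds increase the number of tokens by only a constant factor. A constant gap survives. We amplify it by playing a constant number of independent copies at once, which keeps the prior of polynomial size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\cL$ be $\PSPACE$-complete. Choose $\delta$ with $3\delta<1-p_1-p_2-2\eps$. Given $x$, run the solver on $\cD_x$ with $T=\max\{T_0,q(|\cD_x|)\}$, and suppose it returns an $\eps$-equilibrium.

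If $x\in\cL$, the deviation $\pi_1^\star$ shows that $\bar U_1^T\ge1-p_2-\delta-\eps$. If $x\notin\cL$, the deviation $\pi_2^\star$ shows that $\bar U_2^T\ge1-p_1-\delta-\eps$, and so $\bar U_1^T\le p_1+2\delta+\eps$. These bounds on $\bar U_1^T$ are separated by a positive constant. We can sample the game and the signals and simulate both circuits in polynomial time. A constant number of simulations distinguishes the two cases with probability $0.99$. Thus $\cL\in\BPP$.
\end{proof}

Part (b) uses the same construction with proofs in place of debates; see Appendix~\ref{app:np}.

\begin{remark}[Correlation and small uncertainty]
The proof only considers the deviation $\pi_w^\star$, whose guarantee holds against every opponent. It therefore applies even if the two circuits share a random seed. It also applies when the game is almost certain. Draw the all-zero game with probability $1-\alpha$, and draw from $\cD_x$ otherwise. This multiplies both bounds by $\alpha$, so hardness persists for $\eps<\alpha(1-p_1-p_2)/2$.
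\end{remark}

\section{Matching algorithms}\label{sec:upper}

Throughout this section, actions are realized and feedback is full-information. The constant $1/2$ is achieved without using the prior.

\begin{proposition}[Taking turns]\label{prop:half}
There are polynomial-time algorithms that, for every prior, form a $\big(\frac12+O(|\cA_1||\cA_2|/T)\big)$-equilibrium at horizon $T$.
\end{proposition}

\begin{proof}
The players visit all action profiles in a fixed order. Each then uses two of her actions to spell out her favorite profile in binary. From then on they alternate between the two profiles. (A player with only one action has no deviation, and her profile may be chosen arbitrarily.) Let $u_i\le1$ be the expected value of the largest entry of $U_i$. Player $\pl{i}$ earns at least $u_i/2-O(|\cA_1||\cA_2|/T)$, and no deviation earns more than $u_i$.
\end{proof}

The complexity class in Theorem~\ref{thm:main} is also the right one, although the game tree has exponential size.

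\begin{theorem}[Polynomial space suffices]\label{thm:space}
For every explicit prior $\cD$, horizon $T$ and $\eps>0$, there is an $\eps$-equilibrium whose action probabilities at any history are dyadic and can be computed by a single procedure in space $\mathrm{poly}(|\cD|,T,\log(1/\eps))$.
\end{theorem}

\begin{proof}[Proof sketch]
Given the public sequence of actions, each player has only polynomially many possible private histories. A subtree therefore interacts with the rest of the game through polynomially many probabilities and continuation values. A depth-first search finds consistent values for them. Appendix~\ref{app:space} gives the details.
\end{proof}

\begin{corollary}[Sharp threshold]\label{cor:threshold}
Let $p_1=p_2=0$. For $\eps>1/2$ an $\eps$-solver exists. For $0<\eps<1/2$ an $\eps$-solver exists if and only if $\BPP=\PSPACE$.
\end{corollary}

\begin{proof}
Given Proposition~\ref{prop:half} and Theorem~\ref{thm:main}, only the ``if'' direction remains. Apply Theorem~\ref{thm:space} with $\eps/2$. If $\BPP=\PSPACE$, each bit of each action probability can be computed in randomized polynomial time with exponentially small error. We can make the effect of these errors on any gain from deviating smaller than $\eps/2$.
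\end{proof}

\section{Discussion}

When one player knows the game, standard learning algorithms are in equilibrium. When neither does, the order in which they learn can decide who earns the Stackelberg value, and equilibrium play is as hard as any problem solvable in polynomial space. Several cases remain open.

\xhdr{Accurate but imperfect signals.}
Our lower bound needs $p_1+p_2<1$, while the simple equilibrium of~\cite{AHPY} needs $\max\{p_1,p_2\}=1$. In between, a player who probably knows her key can threaten her opponent, and our argument no longer separates the two cases.

\xhdr{Players who know their own payoffs.}
The construction relies on each player having to learn her own utility. It would be interesting to determine the complexity when she is uncertain only about her opponent's.

\xhdr{Other forms of feedback.}
We assume exact payoff observations, as in~\cite{AHPY}. We have not treated noisy payoffs or mixed strategies with bandit feedback. Our upper bounds use the fact that actions are public, and the bandit problem could be harder than $\PSPACE$.

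\begin{thebibliography}{99}\small

\bibitem{APS} D.~Abreu, D.~Pearce, and E.~Stacchetti. Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica}, 1990.

\bibitem{AHPY} N.~Ananthakrishnan, N.~Haghtalab, C.~Podimata, and K.~Yang. Is knowledge power? On the (im)possibility of learning from strategic interactions. \emph{NeurIPS}, 2024.

\bibitem{ALMSS} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 1998.

\bibitem{ACS} E.~R. Arunachaleswaran, N.~Collina, and J.~Schneider. Learning to play against unknown opponents. arXiv:2412.18297.

\bibitem{ADR} A.~Assos, Y.~Dagan, and N.~Rajaraman. Computational intractability of strategizing against online learners. arXiv:2503.04202.

\bibitem{AM} R.~J. Aumann and M.~Maschler. \emph{Repeated Games with Incomplete Information}. MIT Press, 1995.

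\bibitem{Borgs} C.~Borgs, J.~Chayes, N.~Immorlica, A.~T. Kalai, V.~Mirrokni, and C.~Papadimitriou. The myth of the folk theorem. \emph{Games and Economic Behavior}, 2010.

\bibitem{BT} R.~I. Brafman and M.~Tennenholtz. Efficient learning equilibrium. \emph{Artificial Intelligence}, 2004.

\bibitem{BJB} N.~Burch, M.~Johanson, and M.~Bowling. Solving imperfect information games using decomposition. \emph{AAAI}, 2014.

\bibitem{CFLS} A.~Condon, J.~Feigenbaum, C.~Lund, and P.~Shor. Probabilistically checkable debate systems and nonapproximability of PSPACE-hard functions. \emph{Chicago Journal of Theoretical Computer Science}, 1995.

\bibitem{DSS} Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. \emph{NeurIPS}, 2019.

\bibitem{FGK} D.~J. Foster, N.~Golowich, and S.~M. Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. arXiv:2303.12287.

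\bibitem{HPS} J.~Y. Halpern, R.~Pass, and L.~Seeman. The truth behind the myth of the folk theorem. arXiv:1312.1017.

\bibitem{Hart} S.~Hart. Nonzero-sum two-person repeated games with incomplete information. \emph{Mathematics of Operations Research}, 1985.

\bibitem{Koren} G.~Koren. Two-person repeated games where players know their own payoffs. Manuscript, Courant Institute, 1992.

\bibitem{LS} M.~L. Littman and P.~Stone. A polynomial-time Nash equilibrium algorithm for repeated games. \emph{Decision Support Systems}, 2005.

\bibitem{PT} C.~H. Papadimitriou and J.~N. Tsitsiklis. The complexity of Markov decision processes. \emph{Mathematics of Operations Research}, 1987.

\bibitem{Rub} A.~Rubinstein. Inapproximability of Nash equilibrium. arXiv:1405.3322.

\bibitem{SV} Y.~Su and E.-V. Vlatakis-Gkaragkounis. The complexity of strategizing against no-regret learners: Pure when it is easy, hard even when mixed. arXiv:2610.36261.

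\end{thebibliography}

\appendix

\section{Proofs of the lower bounds}\label{app:embed}

We use the following form of the theorem of Condon, Feigenbaum, Lund and Shor, which underlies their hardness result for MAX Q3SAT.

\begin{theorem}[\cite{CFLS}]\label{thm:cfls}
For every $\cL\in\PSPACE$ there are a rational $\eta\in(0,1]$ and a polynomial-time map from strings $x$ to CNF formulas with the following properties. The formula has $m\ge1$ clauses of at most three literals over variables $z_1,\dots,z_L$, where $L$ is even. Let the variables be set publicly and in order, the odd ones by $\pl{1}$ and the even ones by $\pl{2}$. If $x\in\cL$, then $\pl{1}$ has a strategy that always satisfies every clause. If $x\notin\cL$, then $\pl{2}$ has a strategy that always leaves at least $\eta m$ clauses unsatisfied.
\end{theorem}

Strict alternation is obtained by inserting unused variables. We call $\pl{w}$ the \emph{favored player} (she), her opponent the \emph{rival} (he), and the strategy given by Theorem~\ref{thm:cfls} her \emph{debate strategy}. The games constructed below depend only on the formula and on $\eta,\delta$. In particular, they do not depend on $w$.

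\subsection{A race for tokens}

Let $g_j$ be the number of clauses containing the variable $z_j$. Let $g_{\rm odd}$ and $g_{\rm even}$ be the sums of $g_j$ over odd and even $j$, so $g_{\rm odd}+g_{\rm even}\le3m$. The set $Z$ of tokens is the disjoint union of
\begin{itemize}
\item one token for each clause;
\item a set $Q_j$ of $2g_j$ tokens for each $j\in[L]$;
\item two sets $R_{j,0},R_{j,1}$ of $g_j$ tokens each, for each odd $j\in[L]$.
\end{itemize}
Put
\[
n=|Z|=m+4g_{\rm odd}+2g_{\rm even}\le13m,
\qquad
\Lambda=g_{\rm odd}+2g_{\rm even}.
\]

Each \emph{move} has a \emph{level} in $\{-1,0,\dots,L+2\}$. Odd levels belong to $\pl{1}$ and even levels to $\pl{2}$. Each level $j\in[L]$ has two moves, $(j,0)$ and $(j,1)$. The other four levels have one move each. Moves \emph{give} tokens to players according to the following rules, regardless of the history.
\begin{enumerate}
\item The move $(j,b)$ gives $\pl{1}$ the token of every clause satisfied by $z_j=b$. It gives $Q_j$ to the player who makes it. If $j$ is odd, it gives $R_{j,b}$ to $\pl{2}$.
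\item A move of level $\ell$ gives the mover's opponent every $Q_j$ with $j<\ell$ and $j\equiv\ell\pmod2$.
\item The move of level $L+1$ gives all clause tokens to $\pl{2}$. The move of level $L+2$ gives all tokens to $\pl{1}$.
\end{enumerate}

In each round of the \emph{race}, the favored player makes one move and the rival simultaneously makes any set of his moves. A token is \emph{lost} if it is given to the rival in some round without having been given to the favored player in an earlier round. Ties thus count against her.

\paragraph{Her strategy in the race.}
For each level $j\ge1$ of the rival, let $t_j$ be the first round in which he plays a level at least $j$. Suppose $j\le L$. If he plays a move $(j,b)$ in round $t_j$, she records $z_j=b$, taking $b=0$ if he plays both. Otherwise she records $z_j=0$, and we call $j$ \emph{skipped}.

She starts at her lowest level. After each round, she goes up to her next level if she has one and the rival has ever played above her current level. Otherwise she repeats her move. When she enters a level $j\in[L]$, the values $z_1,\dots,z_{j-1}$ have all been recorded. She records the value $z_j$ prescribed by her debate strategy and plays $(j,z_j)$.

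\begin{lemma}\label{lem:race}
In any finite race, at most $\Lambda$ tokens are lost if $w=1$, and at most $n-\Lambda-\eta m$ tokens are lost if $w=2$.
\end{lemma}

\begin{proof}
A lost token stays lost when the race is extended. We may therefore append rounds in which the rival plays his top level, until she has played hers. The recorded assignment is then complete and consistent with her debate strategy.

Two observations apply in both cases. First, if level $j$ is hers, no token of $Q_j$ is lost. Only her moves above level $j$ give it to the rival, and she plays level $j$ before those. Second, if $j$ is skipped, no token of $Q_j$ is lost. Rule 2 gives it to her in round $t_j$. By then the rival has not played level $j$, and she has not played above level $j$.

\emph{Case $w=1$.} For each odd $j$, she plays only one move of level $j$, so at most $g_j$ tokens of $R_{j,0}\cup R_{j,1}$ are lost. Clause tokens are given to the rival only when she plays level $L+1$. By that time, the move $(j,z_j)$ has been played in an earlier round for every $j$ that is not skipped. The recorded assignment satisfies every clause, so every lost clause contains a skipped variable. Thus a skipped even $j$ accounts for at most $g_j$ lost clause tokens, and any other even $j$ accounts for at most the $2g_j$ tokens of $Q_j$. The total is at most $g_{\rm odd}+2g_{\rm even}=\Lambda$.

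\emph{Case $w=2$.} Let $t^\ast=t_{L+1}$, so $t_j\le t^\ast$ for every odd $j$. She plays level $L+2$ only after round $t^\ast$, and no other move gives a set $R_{j,b}$ to the rival. Call an odd $j\le L$ \emph{irregular} if it is skipped, or if both moves of level $j$ are played by the end of round $t^\ast$. We count the lost tokens of $Q_j\cup R_{j,0}\cup R_{j,1}$.
\begin{itemize}
\item If $j$ is skipped, $Q_j$ is safe, and at most $2g_j$ are lost.
\item If both moves are played by round $t^\ast$, both sets $R_{j,b}$ are safe, and at most $2g_j$ are lost.
\item If $j$ is not irregular, $R_{j,z_j}$ is safe, and at most $3g_j$ are lost.
\end{itemize}
She is given all clause tokens in round $t^\ast$. A lost clause was therefore given to the rival by some move $(j,b)$ no later than round $t^\ast$. Either $b=z_j$, and the recorded assignment satisfies the clause, or $j$ is irregular. So at most $(1-\eta)m+\sum_{j\text{ irregular}}g_j$ clause tokens are lost. The total is at most $(1-\eta)m+3g_{\rm odd}=n-\Lambda-\eta m$.
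\end{proof}

\subsection{Turning the race into a learning problem}

Set
\[
\gamma=\frac{\eta}{65},\qquad N=\Big\lceil\frac2\gamma\Big\rceil,\qquad
\lambda=\frac\Lambda n,\qquad f_1=\lambda+\gamma,\qquad f_2=1-\lambda-4\gamma .
\]
Since $\Lambda\le n-m$, we have $\lambda\le12/13$, so $f_1,f_2\in(0,1)$. Since $\eta m/n\ge5\gamma$, Lemma~\ref{lem:race} says that the fraction of lost tokens is at most $f_w-\gamma$.

A \emph{board} has a hidden state $(\tau,k_1,k_2)$, uniform on $Z\times[N]\times[N]$. We call $k_i$ the key of $\pl{i}$. A player's \emph{board actions} are her $L+2$ moves and the actions $\lock(k)$ for $k\in[N]$. Her lock is \emph{correct} if $k$ is her key. A pair of board actions awards a \emph{point} to at most one player. It also sends each player a private \emph{message}, which is either her own key or blank.

\begin{center}
\begin{tabular}{@{}p{0.19\textwidth}p{0.33\textwidth}p{0.39\textwidth}@{}}
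\toprule
Actions & Who gets the point & Who is sent her own key\\
\midrule
two moves & the player at the higher level & each player to whom one of the two moves gives $\tau$\\[2pt]
a lock and a move & the player who locks & the player who moves, if the lock is incorrect\\[2pt]
two locks & a player whose lock is correct while the other's is incorrect & nobody\\
\bottomrule
\end{tabular}
\end{center}

Against a correct lock, every action yields no point and a blank message.

To cover all three settings at once, we analyze a \emph{set-valued} version of repeated play on a board. In each round the favored player chooses a board action $a$, and the rival simultaneously chooses a nonempty set $B$ of board actions. Both see $a$ and $B$. Each also sees, for every pair $(a,a')$ with $a'\in B$, the message it sends to that player and whether it gives that player the point. She follows her race strategy, applied to the moves in $B$, until she is sent her key. From the next round on she plays $\lock(k_w)$. She changes her action at most $L+2$ times in total.

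Fix a round $t$. In this round the rival also marks one element of his set. We say that the board \emph{fails at $t$} if she gets no point against the marked action and her strategy does not change its action after round $t$.

\begin{lemma}\label{lem:board}
For every $t$ and every strategy of the rival, the board fails at $t$ with probability at most $f_w$.
\end{lemma}

\begin{proof}
We may assume that the rival is deterministic. While she makes moves, the points do not depend on the state. Hence there is a well-defined \emph{blank path}, namely the play that results if all messages are blank. Stop this path after round $t$, or after the first round in which $B$ contains a lock if that is earlier. If a lock occurs on the path, fix one such action $\lock(k')$. Neither the path nor $k'$ depends on the state.

The moves on the blank path form a race. Consider two bad events: $\tau$ is lost in this race, or $k'$ is defined and equals $k_{-w}$. Their probabilities are at most $f_w-\gamma$ and $1/N$. Suppose that neither occurs. Let $u$ be the first round of the blank path in which $\tau$ is given to her or $B$ contains a lock.

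If there is no such round, then $\tau$ is given to nobody, and the actual play follows the blank path through round $t$. The marked action is a move. If its level is below hers, she gets the point. If it is above hers, it is not $L+2$, because that move would give her $\tau$. So she has a next level and goes up to it. In both cases the board does not fail.

Now suppose that $u$ exists. Since $\tau$ is not lost, the rival receives only blank messages through round $u$, and the actions through round $u$ are those of the blank path. In round $u$ she is sent her key, either because she is given $\tau$ or because $\lock(k')$ is incorrect. If $u=t$, she changes her action and the board does not fail.

If $u<t$, then after round $u$ the rival sees only the action $\lock(k_w)$, no points, and blank messages. The round $u$ is determined by $\tau$. So outside the bad events, the marked action is a fixed function of $(\tau,k_w)$. The board fails only if this function equals $\lock(k_{-w})$. That has probability at most $1/N$, because $k_{-w}$ is independent of $(\tau,k_w)$.

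The total probability of failure is at most $f_w-\gamma+2/N\le f_w$.
\end{proof}

\subsection{Amplifying the gap}

Choose a constant integer $d$ with $e^{-2\gamma^2d}\le\delta/4$. Take $d$ boards with independent states and play them simultaneously. The favored player runs her strategy separately on each board. The rival may base his choice on each board on everything he has seen on all of them. The next lemma is the standard argument for parallel repetition against a single unbounded prover.

\begin{lemma}\label{lem:parallel}
Let $X_t$ be the number of boards that fail at $t$. For every strategy of the rival, $\Pr[X_t>(f_w+\gamma)d]\le\delta/4$.
\end{lemma}

\begin{proof}
Again let the rival be deterministic. His \emph{view} of a board consists of his choices and observations on it so far. For a view $h$ of at most $t$ rounds, let $V(h)$ be the largest conditional probability of failure at $t$ that he can achieve from $h$ when facing that board alone. Lemma~\ref{lem:board} gives $V(\emptyset)\le f_w$.

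The event that the views equal $h_1,\dots,h_d$ is a product of conditions on the individual states. Given the views, the states are therefore independent, and each is uniform on those consistent with its own view. The rival's next choices are determined by the views. Hence the next views $h_c'$ are conditionally independent, and $\E[V(h_c')\mid h_1,\dots,h_d]\le V(h_c)$. For $\xi\ge0$, it follows that
\[
\prod_{c=1}^d\big(1+(e^\xi-1)V(h_c)\big)
\]
is a supermartingale. After round $t$ it equals the conditional expectation of $e^{\xi X_t}$. Therefore
\[
\E\, e^{\xi X_t}\le\big(1+(e^\xi-1)f_w\big)^d\le e^{d(\xi f_w+\xi^2/8)},
\]
where the last step is Hoeffding's lemma. Markov's inequality with $\xi=4\gamma$ gives the bound $e^{-2\gamma^2d}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}

\paragraph{The prior.}
Let $\theta_i=1-f_i-\gamma$. That is, $\theta_1=1-\lambda-2\gamma$ and $\theta_2=\lambda+3\gamma$. Both lie in $(0,1)$, and their sum is $1+\gamma$. Let $W_i\in\{0,1\}$ indicate that $\pl{i}$ gets at least $\theta_id$ points on the $d$ boards in a round. Then $W_1+W_2\le1$.

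We deliver messages through the payoffs. A player's \emph{report} consists of her $d$ messages and her opponent's $d$ board actions. There are $M=((N+1)(L+2+N))^d$ possible reports. Assign them distinct codes in $\{1/M,2/M,\dots,1\}$, and let $\chi_i$ be the code of $\pl{i}$'s report.

An action of $\pl{i}$ in the stage game consists of $d$ board actions, an exponent $r_i\in\{0,\dots,M-1\}$ and a bit $\beta_i$. Each player has $A=2M(L+2+N)^d$ actions. Assign them distinct labels in $\{1/(3A),2/(3A),\dots,1/3\}$, and let $\iota_i$ be the label of the action $\pl{i}$ plays. With $\kappa=\delta/4$ and $\kappa'=\kappa/(10A^2)$, define
\begin{equation}\label{eq:payoff}
U_i=(1-2\kappa)\,W_i\;+\;\kappa\big(1-(\iota_i-\beta_{-i})^2\big)\;+\;\kappa'\chi_i^{\,r_i}\ \in[0,1].
\end{equation}
The middle term serves only to remove dominated actions. The exponents are needed only for mixed strategies.

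Each tuple of board states defines a game, and $\cD_x$ is the distribution of this game under a uniform tuple. There are $(nN^2)^d$ tuples, and $N$ and $d$ are constants. So the number of games, the number of actions and the bit length of each payoff are polynomial in $|x|$, and $\cD_x$ can be written out in polynomial time. Set $T_0=\lceil4d(L+2)/\delta\rceil$.

\paragraph{Part (a).}
By~\eqref{eq:payoff}, $U_1+U_2\le1+2\kappa\le1+\delta$. Fix a game and an action of $\pl{i}$ with label $\iota$. Let $\pl{-i}$ lock correctly on every board and choose $\beta_{-i}=1$ with probability $\iota$. Then $W_i=0$ whatever $\pl{i}$ does. An action with label $\iota'$ has expected middle term
\[
\kappa\big(1-\iota(1-\iota)-(\iota'-\iota)^2\big).
\]
This is maximized at $\iota'=\iota$, with a margin of at least $\kappa/(9A^2)>\kappa'$. So the given action is the unique best response, and it is not weakly dominated. If we take an action without locks, $\pl{-i}$ gets all $d$ points. Thus $\SV_{-i}(G)\ge1-2\kappa\ge1-\delta$.

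\paragraph{Part (b): reading the reports.}
The algorithm $\pi_w^\star$ plays the board strategy on every board, with $\beta_w=0$. We check that it receives the information it needs.

With realized actions, it uses $r_w=1$. Her utility alone then determines her report. Indeed, $W_w=1$ exactly when $U_w>1/2$. The middle term of~\eqref{eq:payoff} is at least $8\kappa/9$ if $\beta_{-w}=0$ and at most $5\kappa/9$ if $\beta_{-w}=1$, while the last term is at most $\kappa/10$. So she recovers $\beta_{-w}$ and then $\chi_w$. On each board, the rival's set $B$ is the singleton containing his board action.

With mixed strategies, she draws a fresh vector $\rho$ uniformly from the simplex over exponents in each round, and mixes over exponents with these weights. Let $\mathbf y$ be the rival's mixed strategy in this round, which is independent of $\rho$. After the round she sees $\mathbf y$ and can subtract the middle term. If $\omega$ is the tuple of states, what remains is
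\begin{equation}\label{eq:mixed}
(1-2\kappa)\,\E_{\mathbf y}[W_w\mid\omega]+\kappa'\sum_{r=0}^{M-1}\rho_r\,\E_{\mathbf y}[\chi_w^{\,r}\mid\omega].
\end{equation}
Suppose that two tuples $\omega,\omega'$ induce different distributions of $\chi_w$ under $\mathbf y$. Their zeroth moments agree. Some moment of order less than $M$ differs, because the Vandermonde matrix of the $M$ codes is invertible. The difference between their values of~\eqref{eq:mixed} is therefore a nonconstant affine function on the simplex, and it vanishes with probability zero. There are finitely many tuples, so she almost surely identifies the distribution of her report. In particular, she learns her messages against every action in the support of $\mathbf y$. On each board, she takes $B$ to be the projection of this support.

\paragraph{Part (b): the guarantee.}
Condition on the event, of probability $1-p_{-w}$, that the rival's signal is a fresh draw. The signal is then independent of the state and can be treated as part of his randomness.

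By the previous step, the play agrees almost surely with an ideal play in which she is handed her messages directly. In the ideal play, her board actions do not use the vectors $\rho$, so these too can be treated as the rival's randomness. By~\eqref{eq:payoff}, all of his feedback is determined by this randomness, his own choices, and the feedback of the set-valued version. His algorithm is thus a strategy covered by Lemma~\ref{lem:parallel}. In round $t$, we let him mark the board actions that he plays, or those of a single sample from $\mathbf y$ if he plays a mixed strategy.

Suppose that she changes no board action after round $t$ and that $X_t\le(f_w+\gamma)d$. Then she gets at least $\theta_wd$ points against the marked actions, so $W_w=1$. She changes some board action after at most $d(L+2)$ rounds. For $T\ge T_0$, her conditional expected average utility is therefore at least
\[
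(1-2\kappa)\Big(1-\frac\delta4-\frac{d(L+2)}{T}\Big)\ \ge\ \Big(1-\frac\delta2\Big)^2\ \ge\ 1-\delta .
\]
Utilities are nonnegative, so removing the conditioning leaves at least $(1-p_{-w})(1-\delta)\ge1-p_{-w}-\delta$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}\label{app:np}

By the PCP theorem~\cite{ALMSS}, for some constant $\eta>0$ it is $\NP$-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment falsifies at least an $\eta$ fraction of the clauses. Place the variables of such a formula at the odd indices, and put unused variables at the even indices. The result has the properties listed in Theorem~\ref{thm:cfls}, so the construction above applies.

The debate strategy is now a fixed satisfying assignment if $w=1$, and the all-zero assignment if $w=2$. With realized actions, $\pi_w^\star$ only needs this assignment, the table of codes, and a few counters for each board. It is therefore computed by a circuit of size $s(|\cD|+T)$ for a fixed polynomial $s$. The proof of part (a) uses no other deviation, and it now decides an $\NP$-hard problem in randomized polynomial time. \qed

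\section{Proof of Theorem~\ref{thm:space}}\label{app:space}

We combine recursion on continuation values~\cite{APS} with the counterfactual values used to decompose imperfect-information games~\cite{BJB}.

\paragraph{Strategies on a grid.}
A \emph{world} is a triple $\omega=(G,s_1,s_2)$, and $\mu(\omega)$ is its probability. There are polynomially many worlds. A \emph{public history} $h$ is a sequence of action pairs. Let $\cP_i(h)$ be the partition of the worlds according to $\pl{i}$'s signal and her utilities along $h$. A behavior strategy assigns a distribution over $\cA_i$ to each $h$ and each cell of $\cP_i(h)$.

The theorems of Nash and Kuhn give an exact equilibrium in behavior strategies. Let $A=\max_i|\cA_i|$, and let $K$ be the least power of two with $K\ge3TA/\eps$. Round every distribution to one whose probabilities are multiples of $1/K$, within total variation distance $A/K$. Rounding one player's strategy changes average utilities by at most $TA/K$, against any opponent. So the rounded profile is an $\eps$-equilibrium. From now on we consider only profiles on this grid.

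\paragraph{Summaries of subtrees.}
Let $e_i(h,\omega)$ be the product of the probabilities that $\pl{i}$ assigns to her own actions along $h$ in world $\omega$. Write $hab$ for the extension of $h$ by the pair $(a,b)$. Define the following quantities to be zero at depth $T$, and otherwise let
\begin{align*}
v_i(h)&=\sum_{a,b}\Big[\sum_\omega\mu(\omega)\,e_1(hab,\omega)\,e_2(hab,\omega)\,U_i(a,b;\omega)+v_i(hab)\Big],\\
c_1(h,I)&=\max_a\sum_b\Big[\sum_{\omega\in I}\mu(\omega)\,e_2(hab,\omega)\,U_1(a,b;\omega)
+\sum_{I'\in\cP_1(hab),\ I'\subseteq I}c_1(hab,I')\Big]
\end{align*}
for $I\in\cP_1(h)$. Define $c_2$ symmetrically. Then $v_i(\emptyset)$ is $\pl{i}$'s expected total utility. By backward induction, $\sum_Ic_i(\emptyset,I)$ is the total utility of her best response. So the profile is an $\eps$-equilibrium exactly when
\begin{equation}\label{eq:root}
\sum_{I\in\cP_i(\emptyset)}c_i(\emptyset,I)-v_i(\emptyset)\le\eps T\qquad\text{for }i=1,2.
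\end{equation}
The \emph{summary} at $h$ is the list of all numbers $v_i(h)$ and $c_i(h,I)$. They lie in $[0,T]$. Their denominators divide $K^{2T}$ times a common denominator of the numbers $\mu(\omega)U_i(a,b;\omega)$. Summaries therefore have polynomial bit length, as do the vectors $e_i(h,\cdot)$.

\paragraph{The search.}
Given $h$ and the vectors $e_1(h,\cdot),e_2(h,\cdot)$, call a summary \emph{attainable} if some grid behavior on the subtree at $h$ produces it. At depth $T$, only the zero summary is attainable. At smaller depths, behavior on the subtrees of different children can be chosen independently. So a summary is attainable exactly when it has a \emph{witness}, which consists of grid distributions at $h$ and a summary for each child such that
\begin{itemize}
\item the recursions above hold at $h$, and
\item each child's summary is attainable for the induced vectors $e_i(hab,\cdot)$.
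\end{itemize}
Witnesses have polynomial length. We enumerate them and test the children one at a time. The recursion has depth $T$, so attainability can be decided in polynomial space.

Finally, select the lexicographically first attainable summary at the root that satisfies~\eqref{eq:root}. One exists by the rounding argument. At each node, select the lexicographically first witness for the summary assigned to it, and pass its child summaries down. This defines a single profile, which produces the selected root summary and is therefore an $\eps$-equilibrium. To compute its distributions at $h$, repeat these selections along the path from the root to $h$. This takes polynomial space. \qed

\end{document}
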